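\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbf P^1}
\newcommand{\E}{\mathbf E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\fpr}{fpr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\PGU}{PGU}

\title[Permutation rational functions with small Galois closure genus]
{Permutation rational functions over finite fields with Galois closure of
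small genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14H30; Secondary 14G15, 20B15, 11T06}

\begin{document}

\begin{abstract}
Let $k$ be a finite field of characteristic $p$. Fan proved that a separable
$f\in k(X)$ with Galois closure of genus at most one permutes $\PP(k)$ if and
only if it is exceptional. For every sufficiently large $p$ we determine
exactly how far this equivalence extends. It holds over all finite fields of
characteristic $p$ whenever the genus is at most
$\frac12p(p-1)(p^3-2p-2)$, with no indecomposability or tameness hypothesis.
It fails in the next genus, for $X^{p^2}/(X^p-X+1)$ over $\F_p$.
\end{abstract}

\maketitle

\section{Introduction and main results}

Throughout, $k=\F_q$ has characteristic $p$, and $f\in k(X)$ is separable of
degree $n>1$. Write $g_f$ for the genus of the Galois closure of
$k(\mathbf x)/k(f(\mathbf x))$, and $\F_{q^d}$ for its full constant field. The
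function $f$ is \emph{exceptional} over a finite extension $K$ of $k$ if it is
bijective on $\PP(L)$ for infinitely many finite extensions $L/K$. This forces
bijectivity on $\PP(K)$. We call $f$ \emph{accidental} if it permutes $\PP(k)$
without being exceptional over $k$. Put
\[
 g_0(q):=1+\tfrac12\,q(q-1)(q^3-2q-2).
\]

\medskip
\noindent\textit{Main results.}

\begin{theorem}[Permutation--exceptionality equivalence]\label{thm:main}
There is an absolute constant $p_0$ with the following property. Suppose that
$p\ge p_0$ and $g_f<g_0(p)$. Then, for every $m\ge1$, the following are
equivalent:
\begin{enumerate}
\item[(i)] $f$ permutes $\PP(\F_{q^m})$;
\item[(ii)] $f$ is exceptional over $\F_{q^m}$;
\item[(iii)] $f$ is exceptional over $\F_{q^{\gcd(m,d)}}$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Sharpness]\label{thm:sharp}
For every prime power $q$, the function
\[
 F_q(X)=\frac{X^{q^2}}{X^q-X+1}
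\]
is accidental over $\F_q$. Its geometric monodromy group is $\AGL_2(q)$, and
its Galois closure has genus $g_0(q)$.
\end{theorem}

\begin{corollary}[The least accidental genus]
For $p\ge p_0$, the least value of $g_f$ among accidental functions over finite
fields of characteristic $p$ is $g_0(p)$, and it is attained over $\F_p$.
\end{corollary}

The proof of Theorem~\ref{thm:main} uses the classification of finite simple
groups. We do not compute $p_0$.

\medskip
\noindent\textit{Method.}
Let $C$ be the Galois-closure curve and $H$ a geometric point stabilizer. Since
$C/H$ is a line, $H$ has no invariants in $H^1(C)$. For affine monodromy this
produces auxiliary curves of genus at most one, and an accidental function must
hide all rational points of such a curve above its branch points. This singles
out $\AGL_2(p)$ and gives the exact bound. For other monodromy groups, genus
estimates leave a short list of groups of Lie type. These occur in $H^1(C)$
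with bounded multiplicities, which allows us to count points even when $g_f$ is
much larger than $q$.

\medskip
\noindent\textit{Relation to previous work.}
Fan proves the equivalence in Theorem~\ref{thm:main} for $g_f=0$
\cite[Theorem~1.2]{Fan0} and for $g_f=1$ \cite{Fan1}, in every characteristic.
We use both results, as well as the local averaging identity on which
\cite{Fan0} is built. Guralnick--Tucker--Zieve \cite[Theorem~2]{GTZ} show that
an accidental function has $q\le4n^4$. Their Chebotarev theorem on the Galois
closure \cite[Section~3]{GTZ} requires $q\ge4g_f^2$, whereas here $g_f$ may be
about $q^5/2$ when $q$ is prime.

The study of wild covers through $H^1(C)$ and fixed point ratios follows
Guralnick \cite{Gur}; for affine groups see also Guralnick--M\"uller \cite{GM}.
The integrality argument in Proposition~\ref{prop:derangement} is modelled on
the Brauer--Suzuki theory of exceptional characters. The monodromy of $F_q$ is
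computed by the classical method of linearized polynomials.

Section~\ref{sec:prelim} collects the counting and genus estimates, and
Section~\ref{sec:example} proves Theorem~\ref{thm:sharp}. Affine monodromy is
treated in Section~\ref{sec:affine}, and nonaffine monodromy in
Sections~\ref{sec:reduction}--\ref{sec:lie}.

\section{Frobenius cosets and genus estimates}\label{sec:prelim}

\subsection{Local averaging and the trace formula}

Let $C/\bar k$ be the geometric Galois-closure curve, of genus $g=g_f$. Let
$G\triangleleft A$ be the geometric and arithmetic monodromy groups, acting on
the sheets $\Xi=G/H$, and let $A_0\ge H$ be the point stabilizer in $A$. The
lifts to $C$ of the $q$-Frobenius morphism of the target line are identified
with the Frobenius coset $\Gamma$ of $G$ in $A$. The symbol $\E$ denotes an
average, over $\Gamma$ unless otherwise indicated. A \emph{rational} point is
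one defined over $k$.

Let $\chi$ be the permutation character of $A$ on $\Xi$, and put $v=\chi-1$.
Then $\E v=0$, and $f$ is exceptional over $k$ exactly when $v$ vanishes on
$\Gamma$ \cite[Section~4]{GTZ}. An element with $\chi=0$ is a
\emph{derangement}.

Let $\nu(a)$ be the number of fixed points of $a\in\Gamma$ on $C$. A pair
$(a,P)$ with $aP=P$ lies over a rational point $y$ of the target, and each
rational $y$ carries exactly $|G|$ such pairs. If $I=G_P$ is the inertia group,
the points of $C/L$ above $y$ correspond to the $I$-orbits on $G/L$. The
rational points of $f^{-1}(y)$ correspond to the $a$-stable $I$-orbits on
$\Xi$, and these number $\E_{i\in I}\chi(ia)$. Hence, if $f$ permutes $\PP(k)$,
\begin{equation}\label{eq:local}
 \sum_{i\in G_P}v(ia)=0\qquad\text{whenever }aP=P;
\end{equation}
see \cite[Section~9]{Fan0} and \cite[Lemmas~3.2 and~4.2]{GTZ}. In particular,
$\chi(a)=1$ if $P$ is unramified.

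Let $M$ be the first \'etale cohomology group of $C$, with scalars extended to
$\mathbb C$, and let $m_\rho$ be the multiplicity in $M$ of an irreducible
character $\rho$ of $G$. For $L\le G$ we have $\dim M^L=2g(C/L)$. Thus $M^H=0$,
and $m_\rho=0$ for every constituent $\rho$ of $\chi|_G$.

Every $A$-stable $\rho$ has an extension $\tilde\rho$ to $A$. The functions
$\tilde\rho|_\Gamma$ form an orthonormal basis of the $G$-class functions on
$\Gamma$. For such a function $w$ put
$c_\rho(w)=\E(w\overline{\tilde\rho})$. On
$\operatorname{Hom}_G(\tilde\rho,M)$, Frobenius has eigenvalues of modulus
$\sqrt q$. The Lefschetz formula therefore gives
\begin{equation}\label{eq:weil}
 \bigl|\E(\nu w)-(q+1)\E w\bigr|
 \le\sqrt q\sum_{\rho\ \mathrm{stable}}m_\rho|c_\rho(w)|.
\end{equation}

\subsection{Fixed points and genera}

Put $\eps=(2g-2)/|G|$. The \emph{contribution} of a branch point of a Galois
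cover is its different exponent divided by the order of its inertia group $I$.
It equals $1-1/|I|$ in the tame case. If the wild inertia group $I_1$ is
nontrivial, it is at least
\begin{equation}\label{eq:wild}
 1+(|I_1|-2)/|I|.
\end{equation}
The contributions for $C\to C/G$ sum to $2+\eps$, so there are at most
$4+2\eps$ branch points.

For $1\ne x\in G$, let $\Lambda(x)$ count the fixed points of $x$ on $C$ with
multiplicity. Put $\Lambda(1)=0$, and extend $\Lambda$ to subsets by summation.
The trace of $x\ne1$ on $M$ is $2-\Lambda(x)$. Hence, for $L\le G$ and a
virtual character $\psi$ of $L$,
\begin{gather}
 \langle M,\psi\rangle_L=2\langle1,\psi\rangle_L+
 \frac1{|L|}\Bigl((2g-2)\psi(1)-\sum_{x\in L}\Lambda(x)\overline{\psi(x)}\Bigr),
 \label{eq:mult}\\
 \Lambda(L)=2g-2-|L|\bigl(2g(C/L)-2\bigr)\le2g+2|L|.\label{eq:RH}
\end{gather}
Write $\fpr(x)=\chi(x)/n$. Averaging \eqref{eq:RH} over the conjugates of $H$
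gives
\begin{equation}\label{eq:fpr}
 2g-2\le\sum_{x\in G}\Lambda(x)\fpr(x),
 \qquad\text{so}\qquad
 \eps\le(2+\eps)\max_{x\ne1}\fpr(x).
\end{equation}

We use Dickson's list of finite subgroups of $\PGL_2(\bar k)$ freely. A finite
group acting faithfully on a genus-one curve is solvable, has an abelian
subgroup of index at most $24$, and has point stabilizers of order at most
$24$. A curve of genus $h\ge2$ has $O(h^4)$ automorphisms \cite{Sti}, and its
abelian automorphism groups have order at most $4h+4$ \cite{Nak}.

\begin{lemma}[Small conjugacy classes]\label{lem:classes}
Suppose that every element of some transitive subgroup of $G$ is a product of
at most $t$ elements, each having at most $c$ conjugates in $G$. Then
$\eps n\le2ct\log_2|G|$.
\end{lemma}

\begin{proof}
Put $\delta(x)=\Lambda(H\setminus H^x)$. Since $\Lambda$ is a class function,
$\delta(xy)\le\delta(x)+\delta(y)$. The subgroup $K=H\cap H^x$ contains
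$C_H(x)$, so $j=[H:K]$ is at most $|x^G|$. The function field of $C/K$ is
generated by two rational subfields of index $j$. Castelnuovo's inequality
gives $g(C/K)\le(j-1)^2$, and \eqref{eq:RH} yields
\[
 \delta(x)=2|H|+|K|\bigl(2g(C/K)-2\bigr)\le2|H|j.
\]
Thus $\delta\le2|H|ct$ on the transitive subgroup. That subgroup contains at
most $\log_2|G|$ elements $x_i$ with $H\cap\bigcap_iH^{x_i}=1$. Therefore
$2g-2\le\Lambda(H)\le2|H|ct\log_2|G|$.
\end{proof}

\begin{lemma}[Nearly abelian inertia]\label{lem:HA}
Let $L$ act faithfully on a curve of genus $h\ge2$ in characteristic $p$.
Suppose that every inertia group has an abelian subgroup of index at most $b$
containing the wild inertia group. Then
$(2h-2)/|L|\ge(2b)^{-O(1)}-O(1/p)$.
\end{lemma}

\begin{proof}
We may assume $(2h-2)/|L|<1/2$. Then the quotient is a line with at most four
branch points. Let $u$ be the largest upper ramification break at a wild branch
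point. Its contribution is
\[
 \int_{-1}^u\bigl(1-|I^t|^{-1}\bigr)\,dt,
\]
which lies between $(1+u)(1-1/p)$ and $1+u$. The Hasse--Arf theorem for the
abelian subgroup shows that $u$ has denominator at most $b$. Replace each wild
contribution by $1+u$ in the Riemann--Hurwitz formula. This increases
$(2h-2)/|L|$ by $O(1/p)$, to a positive number $\beta-\sum_i1/e_i$. Here $\beta$
has denominator $b'\le b^4$, and there are at most four positive integers
$e_i$. If all $e_i\ge8b'$, this number is at least $1/(2b')$. Otherwise absorb
one term $1/e_i$ with $e_i<8b'$ into $\beta$ and repeat, at most four times.
\end{proof}

\subsection{Reduction to indecomposable functions}\label{sec:setup}

In Theorem~\ref{thm:main}, (ii) implies (i). Conditions (ii) and (iii) are
equivalent because exceptionality depends only on the two monodromy groups
\cite[Lemma~4.1]{GTZ}. After renaming the base field, it remains to exclude a
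sequence of accidental functions with $p\to\infty$ and $g<g_0(p)$. We fix such
a sequence for Sections~\ref{sec:affine}--\ref{sec:lie}. All asymptotic
notation refers to it, and we pass to subsequences freely.

Every composition factor of $f$ over $k$ permutes $\PP(k)$, and its
Galois-closure curve is a quotient of $C$. A composite of exceptional functions
is exceptional \cite[Lemma~3.5]{GMS}. We may therefore assume that $f$ is
indecomposable over $k$, that is, that $A$ is primitive. By
\cite{Fan0,Fan1}, \cite{Sti} and \cite{GTZ},
\begin{equation}\label{eq:range}
 0<2g-2<p^5,\qquad |G|\ll p^{20},\qquad n\gg p^{1/4}.
\end{equation}
The socle of $A$ lies in $G$, since $G\ne1$ and $A/G$ is cyclic.

\section{The extremal function}\label{sec:example}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The function $F_q$ is the identity on $\PP(\F_q)$. The roots of
$X^{q^2}-t(X^q-X+1)$ form an affine plane over $\F_q$, so $G\le\AGL_2(q)$.
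Since $F_q'=X^{q^2}/(X^q-X+1)^2$, the branch points are $0$ and $\infty$.

Above $t=0$ the function is totally ramified, with different exponent $q^2$.
The nonzero differences of the roots satisfy the Eisenstein equation
$u^{q^2-1}=t(u^{q-1}-1)$, and so generate the tame cyclic extension of
$\bar k((t))$ of degree $q^2-1$. The inertia group is therefore $2$-transitive
of order $q^2(q^2-1)$. By transitivity of the different, its different exponent
is $q^2(q^2-1)+q^2-2$.

Above $t=\infty$ there are $q$ simple points and one point of index $q^2-q$.
The latter has different exponent $q^2-2$, by Riemann--Hurwitz. The inertia
group fixes an affine line pointwise and is transitive on its complement. It is
thus the full pointwise stabilizer of that line, of order $q(q-1)$, and its
different exponent is $q^2-2$.

It follows that $|G|\ge q^2(q^2-1)\cdot q(q-1)$, so $G=\AGL_2(q)$. Since $G$ is
$2$-transitive, $F_q$ is not exceptional. Finally,
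\begin{equation}\label{eq:extremal}
 2g-2=|\AGL_2(q)|\left(\frac{q-2}{q(q-1)}+\frac{q^2-2}{q^2(q^2-1)}\right)
 =2g_0(q)-2,
\end{equation}
as asserted.
\end{proof}

\section{Affine monodromy}\label{sec:affine}

Suppose that the socle of $A$ is $V\cong\F_\ell^r$. Then $\Xi=V$ and
$G=V\rtimes H$, and $H$ is normal in the irreducible group $A_0\le\GL(V)$. Put
$D=C/V$ and $\eps_D=(2g(D)-2)/|H|$. By \eqref{eq:fpr},
\begin{equation}\label{eq:affine-eps}
 \eps_D\le\eps\le2/(\ell-1).
\end{equation}
In particular, $f$ has at most eight branch points. We write $\bar I$ for the
image in $H$ of an inertia group $I$; it is an inertia group of $D\to D/H$. For
$0\ne\lambda\in V^*$ put
\[
 W_\lambda=D/H_\lambda,\qquad W'_\lambda=C/(\ker\lambda\rtimes H_\lambda).
\]
The cover $W'_\lambda\to W_\lambda$ is cyclic of degree $\ell$.

\subsection{Auxiliary curves of genus at most one}

\begin{lemma}[A large branch fiber]\label{lem:W}
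\leavevmode
\begin{enumerate}
\item For every $\lambda\ne0$, the curves $W_\lambda$ and $W'_\lambda$ have the
same genus, which is at most one.
\item There are $\lambda\ne0$ and a rational branch point $y$ with
$\ell\mid|\bar I|$ such that $W_\lambda$ has $\gg q$ points above $y$. In
particular, $n\gg p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M_\mu$, for $\mu\in V^*$, be the eigenspaces of $V$ on $M$. Summation over
$H/H_\mu$ embeds $M_\mu^{H_\mu}$ in $M^H=0$. The cohomology of $W'_\lambda$ is
the sum of that of $W_\lambda$ and the spaces $M_{j\lambda}^{H_\lambda}$ with
$j\ne0$. Hence the genera agree. Riemann--Hurwitz gives (1), and shows that
$W'_\lambda\to W_\lambda$ has at most two branch points.

Since $f$ is not exceptional, some element of $\Gamma\cap A_0$ fixes a nonzero
vector, and hence a nonzero functional $\lambda$. It defines a $k$-form of
$W_\lambda$, with at least $(\sqrt q-1)^2$ rational points.

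Let $(a,P)$ be a pair with $aP=P$, lying over a point $y$ with
$\ell\nmid|\bar I|$. Put $V_0=I\cap V$. The $I$-orbits on $\Xi$ correspond to
the orbits of $I/V_0\cong\bar I$ on the affine space $V/V_0$, and exactly one
of them is $a$-stable. Its barycenter is fixed by $I$ and by $a$. The elements
of $Ia$ have on average one fixed point on $V/V_0$, so each has exactly one.
Thus none fixes a nonzero functional on $V/V_0$.

A rational point of $W_\lambda$ above $y$ corresponds to a functional
$\mu\in H\lambda$ fixed by an element of $Ia$. We have shown that
$\mu(V_0)\ne0$, so this point is ramified in $W'_\lambda$. Consequently all but
at most two rational points of $W_\lambda$ lie above branch points with
$\ell\mid|\bar I|$. This proves (2).
\end{proof}

Fix $\lambda$ and $y$ as in part (2).

\begin{proposition}[The characteristic of $V$]
One has $\ell=p$.
\end{proposition}

\begin{proof}
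Suppose $\ell\ne p$. By \eqref{eq:range}, $r\ll\log p$, and a wild inertia
group $I_1$ has order at most $p^{20}$. It embeds in $\GL_r(\ell)$, and it is
abelian because $p>r$. Its normalizer permutes its at most $r$ eigencharacters,
and at most $20$ of these suffice to generate its dual group. Hence
Lemma~\ref{lem:HA} applies with $b=r^{20}$, giving $\eps\ge n^{-o(1)}$.

By \eqref{eq:fpr} there is $1\ne x\in H$ with
$|[V,x]|=1/\fpr(x)=n^{o(1)}$; in particular $\ell=n^{o(1)}$. Let
$0\ne u\in V$. The orbit $A_0u$ contains a basis, so Lemma~\ref{lem:classes}
with $t=\ell r$ gives $|Hu|\ge n^{1-o(1)}$, uniformly in $u$. Let
$\mathcal X\subseteq H$ be the $A_0$-conjugacy class of $x$. Averaging over
$A_0u$, and over a basis contained in it, shows that
\begin{enumerate}
\item[(a)] the proportion of $x'\in\mathcal X$ with $u\in[V,x']$ is at most
$n^{-1+o(1)}$;
\item[(b)] the proportion of $x'\in\mathcal X$ moving $u$ is at least $1/r$.
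\end{enumerate}

Call $(x_1,\dots,x_{21})\in\mathcal X^{21}$ \emph{good} if each $x_i$ moves a
vector fixed by $x_1,\dots,x_{i-1}$. The common fixed spaces have index
$n^{o(1)}$, so by (b) at least $(|\mathcal X|/r)^{21}$ tuples are good. For a
good tuple put $z_i=x_i\cdots x_1$. Then $[V,z_i]$ has order $n^{o(1)}$ and
meets $[V,x_i]$ nontrivially. By (a), given $z_i$ there are at most
$|\mathcal X|n^{-1+o(1)}$ choices for $x_i$, and this choice determines
$z_{i-1}$. The product $z_{21}$ therefore takes at least $n^{21-o(1)}$ values.
This contradicts $|H|\ll p^{20}\ll n^{20}$.
\end{proof}

\subsection{Reduction to the affine plane}

By Lemma~\ref{lem:W}, the subgroup $H^\circ$ generated by the $p$-elements of
$H$ is nontrivial. Since $A_0$ is irreducible, $H$ has no nontrivial normal
$p$-subgroup.

\begin{lemma}[The linear group]
Either $r=2$ and $H^\circ=\SL_2(p)$, or $r=3$ and
$H^\circ=\Omega_3(p)\cong\PSL_2(p)$.
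\end{lemma}

\begin{proof}
We first show that $2g-2\ge np$. Every $H$-orbit on $D$ has length at least
$p$, since otherwise $H^\circ$ would lie in an inertia group and be a
$p$-group. If $C\to D$ is ramified, \eqref{eq:wild} thus gives
$(2g-2)/n\ge-2+2(p-1)\ge p$.

If $C\to D$ is unramified, then $D$ has positive $p$-rank and
$(2g-2)/n=2g(D)-2$. For a subgroup of $H$ of order $p$, with quotient genus $h$
and ramification breaks $j_i\ge1$,
\[
 2g(D)-2=p(2h-2)+(p-1)\sum_i(j_i+1).
\]
This lies strictly between $0$ and $p$ only if $h=0$ and there is a single
branch point. The Deuring--Shafarevich formula would then give $p$-rank zero.
So $2g-2\ge np$ in both cases.

Now \eqref{eq:range} gives $r\in\{2,3\}$, and $H^\circ$ is irreducible by
Clifford's theorem. By the subgroup lists in \cite[Chapter~8]{BHR}, the only
possibility not in the statement is $H^\circ=\SL_3(p)$. In that case
$g(D)\ge2$. A faithful complex representation of $\SL_3(p)$ has degree at least
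$p^2-1$, so $2g(D)\ge p^2-1$. Then $2g-2\ge p^3(p^2-3)>2g_0(p)-2$, a
contradiction.
\end{proof}

In both cases $H/H^\circ$ is abelian of order prime to $p$. A wild inertia
group of $D\to D/H$ has the form $C_p\rtimes C_e$ with $e\mid p-1$. If $j\ge1$
is its positive lower break, its contribution is
\begin{equation}\label{eq:break}
 1+\frac je-\frac{j+1}{pe}\ \ge\ 1+\frac{p-2}{pe}.
\end{equation}

\begin{lemma}[Branching of $D$]\label{lem:branch}
At every wild branch point of $D\to D/H$ one has $e\to\infty$. If
$[H:H^\circ]>4$, this cover has exactly two branch points $y,y'$, and both
inertia groups map onto $H/H^\circ$.
\end{lemma}

\begin{proof}
As $H$ is not solvable, $g(D)\ne1$. If $g(D)=0$, then $e\ge(p-1)/2$ by
Dickson's list. Let $g(D)\ge2$, and recall that $\eps_D\ll1/p$. If there are
two wild branch points, \eqref{eq:break} gives $e\gg p$. If there is only one,
Lemma~\ref{lem:HA} with $b=e$ gives $e\to\infty$.

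Since $y$ is wild and $\eps_D<1/6$, there are at most two other branch points,
and if there are two, both have inertia of order $2$. The images of their
inertia groups generate the group $H/H^\circ$ of the tame abelian cover
$D/H^\circ\to D/H$. So there is exactly one other branch point when
$[H:H^\circ]>4$. That abelian cover is then totally ramified at both.
\end{proof}

\begin{proposition}[Exclusion of the orthogonal case]
One has $r=2$.
\end{proposition}

\begin{proof}
Suppose $r=3$. Then $H\le\F_p^\times\times\SO_3(p)$. Let $Z$ be the group of
scalars in $H$, so that $[H:ZH^\circ]\le2$. Let $\bar I=C_p\rtimes C_e$ be the
inertia group at $y$.

Assume first that $|Z|$ is bounded. The stabilizer of $\lambda$ in $H^\circ$
contains a Sylow $p$-subgroup or a maximal torus. Hence the normalizer of $C_p$
in $H$ has $O(1)$ orbits on $H\lambda$. It contains $\bar I$ with index
$O(p/e)=o(p)$. Thus $W_\lambda$ has $o(p)$ points above $y$, contrary to the
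choice of $y$.

Hence $|Z|\to\infty$, and so $g(D)\ge2$. Let $e'$ be the prime-to-$p$ part of
the inertia order at $y'$. By Lemma~\ref{lem:branch}, $e'\to\infty$. Choose
$\mu\in V^*$ with anisotropic orthogonal complement. Then $H_\mu$ lies in a
dihedral group of order $2(p+1)$, and $|H\mu|\gg p^2|Z|$.

Suppose that $e'\nmid p-1$. The inertia group at $y'$ is then generated by
$zt$, where $z$ is a scalar and $t\in\SO_3(p)$ satisfies $t^{p+1}=1$. It
contains $(zt)^{p+1}=z^2$, so $e'\le(p+1)|Z|$. Also $z^2\ne1$, because $zt$
generates $H/H^\circ$. Now $z^2$ acts nontrivially on $W_\mu$ and fixes every
point above $y'$. There are at least $|H\mu|/e'\gg p$ such points, which is
impossible on a curve of genus at most one.

Thus $e'\mid p-1$. The only nonidentity elements of $H_\mu$ with fixed points
on $D$ are now involutions. The involutions of $H$ have altogether at most
$|H|(1/e+1/e')$ fixed points on $D$. Each fixes a proportion $O(1/p)$ of
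$H\mu$. Apply \eqref{eq:RH} on $D$ to the conjugates of $H_\mu$ and average.
Since $g(W_\mu)\le1$, we obtain $\eps_D=o(1/p)$. By \eqref{eq:break}, $y'$ is
therefore tame, and
\[
 0<\eps_D=\Bigl(\frac je-\frac1{e'}\Bigr)-\frac{j+1}{pe}.
\]
This forces $j/e\to0$, so the last term is $o(1/p)$. But the term in
parentheses is a positive multiple of $1/(p-1)$. Hence $\eps_D\gg1/p$, a
contradiction.
\end{proof}

\subsection{The exact bound}

\begin{proposition}[The affine case]\label{prop:affine}
One has $g\ge g_0(p)$. Consequently the socle of $A$ is not abelian.
\end{proposition}

\begin{proof}
Let $B$ be the stabilizer in $H$ of the line $\F_p\lambda$. The quotient
$VB/(\ker\lambda\rtimes H_\lambda)\cong\AGL_1(p)$ acts faithfully on
$W'_\lambda$, so that curve does not have genus one. Hence $W_\lambda$ is a
line. The cyclic cover $W_\lambda\to D/B$ of degree $p-1$ is then totally
ramified at two points and unramified elsewhere. A point of $D/B$ corresponds
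to an inertia orbit of lines in $V^*$. Its ramification index in $W_\lambda$ is
the order of the group induced on such a line by its stabilizer in the inertia
group.

At $y$, the group $\bar I=C_p\rtimes C_e$ has two orbits on lines. The
corresponding indices are the orders of the two eigenvalues of a generator of
$C_e$, so each order is $1$ or $p-1$. They are not both $1$, by
Lemma~\ref{lem:branch}. They are not both $p-1$, since $W_\lambda$ has $\gg p$
points above $y$. Thus $e=p-1$ and the determinant is surjective on $\bar I$.
It follows that $G=\AGL_2(p)$.

By Lemma~\ref{lem:branch} there is one further branch point $y'$ of
$D\to D/H$, necessarily rational. Let $I'\le G$ be an inertia group there. The
determinant is surjective on $\bar I'$, and exactly one point of $D/B$ above
$y'$ ramifies in $W_\lambda$.

Suppose that $\bar I'$ is tame. If it is diagonalizable over $\F_p$, its
generator has eigenvalues of orders $1$ and $p-1$. Otherwise its generator lies
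in $\F_{p^2}^\times$ and has norm generating $\F_p^\times$. Then $\bar I'$
contains all scalars, so every point of $D/B$ above $y'$ is ramified. Hence
$\bar I'$ is transitive on lines and equals $\F_{p^2}^\times$.

We claim that $I'$ is wild. If not, it has a fixed point on $\Xi$ and acts
there as one of the two linear groups just described. In both cases, taking
barycenters is a Frobenius-equivariant bijection from its nontrivial orbits to
its fixed points. Then $f^{-1}(y')$ has an even number of rational points,
which is absurd.

Therefore either the tame part of $I'$ has order at most $p-1$, or
$I'=V\rtimes\F_{p^2}^\times$. The second alternative gives the smaller value in
\eqref{eq:wild}. Adding the contributions of $y$ and $y'$, we obtain
\[
 \eps\ge\frac{p-2}{p(p-1)}+\frac{p^2-2}{p^2(p^2-1)}.
\]
By \eqref{eq:extremal}, this says that $g\ge g_0(p)$.
\end{proof}

\section{Nonaffine monodromy: group-theoretic reduction}\label{sec:reduction}

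The socle of $A$ is now $N=T_1\times\cdots\times T_r$, with all $T_i$
isomorphic to a nonabelian simple group $T$, and $N\le G\le A\le\Aut(N)$. We use
\cite{MT} for standard facts on groups of Lie type.

\begin{proposition}[Bounded rank]
The number $r$ is bounded, and $T$ is of Lie type of bounded rank.
\end{proposition}

\begin{proof}
Otherwise, by the classification, we may assume that $r\to\infty$, or that $r$
is bounded and $T$ is alternating or classical of degree $s\to\infty$. Choose
$1\ne x\in T$ to be arbitrary, a $3$-cycle, or a long root element,
respectively. In each case $r|x^{\Aut(T)}|=|G|^{o(1)}$. Every element of $T$ is
a product of $O(\log|T|)$ conjugates of $x$ \cite{LSh}. So
Lemma~\ref{lem:classes} gives $\eps n\le|G|^{o(1)}$.

Next choose $L\le G$ of index $|G|^{o(1)}$ as follows. If $r\to\infty$, take
$L=C_G(T_1T_2)$. Otherwise $[G:N]=|G|^{o(1)}$, and we take
$L=L_1\times T_2\times\cdots\times T_r$. Here $L_1$ is the pointwise stabilizer
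in $T_1$ of seven letters, or of the projective space of a totally singular
$4$-space (any $4$-space in the linear case). Then $\mathrm N_G(L)/L$ contains
$T\times T$, the alternating group of degree $7$, or a group $\PSL_4$. None of
these acts faithfully on a curve of genus at most one. Hence
$2\le2g(C/L)-2\le\eps[G:L]$. Thus $n\le|G|^{o(1)}$, contrary to
\eqref{eq:range}.
\end{proof}

We may now fix $r$ and the Lie type of $T$. Let $\F_Q$ be its field of
definition. Then $Q\to\infty$ and $[G:N]\le(\log Q)^{O(1)}$.

\begin{proposition}[Defining characteristic]\label{prop:char}
One has $\eps\ll Q^{-1/4}$, and $Q$ is a power of $p$.
\end{proposition}

\begin{proof}
Let $x\in G$ and $L\le G$. By Cauchy--Schwarz, two independent random
$L$-conjugates of $x$ fix in common a proportion at least $\fpr(x)^2$ of $\Xi$
on average. Hence
\[
 \fpr(x)^2\le\E_{t\in L}\fpr([x,t]).
\]
In a nontrivial transitive action of $T$, a nonidentity element of $T$ fixes a
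proportion $O(1/Q)$ of the points \cite{LS}, and the degree is $\gg Q$. Since
$T_i$ has no fixed point on $\Xi$, this gives $\fpr\ll1/Q$ on
$T_i\setminus\{1\}$. Taking $L=T_i$ gives $\fpr\ll Q^{-1/2}$ on
$N\setminus\{1\}$. Taking $L=N$ then gives $\fpr\ll Q^{-1/4}$ on
$G\setminus\{1\}$. The bound on $\eps$ follows from \eqref{eq:fpr}.

In particular, $(2g-2)/|N|\to0$. The group $N$ has a faithful representation of
bounded degree over $\overline{\F}_Q$. If $p\nmid Q$, its $p$-subgroups are
diagonalizable, and their normalizers induce on them groups of bounded order.
This contradicts Lemma~\ref{lem:HA}.
\end{proof}

Let $B_N$ be a Borel subgroup of $N$.

\begin{proposition}[The remaining socles]\label{prop:list}
The group $N$ is one of
\[
 \PSL_2(p^j)\ (j\le5),\qquad \PSU_3(p^j)\ (j\le2),\qquad
 \PSL_2(p)^2,\qquad \PSL_3(p).
\]
\end{proposition}

\begin{proof}
The module $M$ is faithful. The least nontrivial character degrees of
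$\PSL_2(Q)$ and $\PSU_3(Q)$ are at least $(Q-1)/2$ and $Q^2-Q$. This settles
the case in which $N$ has relative rank one. In higher relative rank it
suffices to prove $g\gg|B_N|$, since only the last two listed groups have
$|B_N|\ll p^5$.

Let $U$ be the Sylow $p$-subgroup of $B_N$. The abelian group $B_N/U$ acts
faithfully on $C/U$. If $g(C/U)\ge2$, then $g(C/U)\gg|B_N/U|$, and
Riemann--Hurwitz gives $g\gg|B_N|$. Since $B_N/U$ is noncyclic, of unbounded
order prime to $p$, the curve $C/U$ is not a line. It remains to exclude
$g(C/U)=1$.

Let $P$ be a parabolic subgroup minimal among those properly containing $B_N$,
and let $P^\circ$ be generated by its $p$-elements. Then $P/P^\circ$ is abelian
of order prime to $p$. Since $P\ne N$, this order is a multiple of
$(p-1)/O(1)$. A separable cover between genus-one curves is Galois, while $U$
is not normal in $P^\circ$. Hence $C/P^\circ$ is a line, and $P/P^\circ$ fixes a
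point on it. So the stabilizer in $P$ of some point of $C$ maps onto
$P/P^\circ$.

Choose a prime $\ell$ such that the $\ell$-part of $p-1$ tends to infinity, and
let $X$ be a Sylow $\ell$-subgroup of this stabilizer. We have
$[P:B_N]=Q^i+1\equiv2\pmod{p-1}$ for some $i$. Thus $X$ has an orbit of length
at most two on $P/B_N$, and after conjugation $[X:X\cap B_N]\le2$. The image of
$X\cap B_N$ in $B_N/U$ then has unbounded order and fixes a point of the
genus-one curve $C/U$. This is impossible.
\end{proof}

\section{Nonaffine monodromy: small Lie types and completion}\label{sec:lie}

Let $N^*$ be the group $\PGL_2(Q)$, $\PGU_3(Q)$, $\PGL_2(p)^2$ or $\PGL_3(p)$
corresponding to $N$. By restriction of scalars, $N^*=\mathbf N(\F_p)$ for an
adjoint semisimple group $\mathbf N$ of bounded dimension, and $\Aut(N)$ acts
on $\mathbf N$ by algebraic automorphisms. The quotient $\Aut(N)/N^*$ is cyclic
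of order at most five, so $[A:N]$ is bounded. By Proposition~\ref{prop:char},
$f$ has at most four branch points.

\subsection{Bounded multiplicities}

Let $\cZ$ be the set of nonidentity elements of $N^*$ that have a trivial
component, in the product case, or that fix a line of the projective plane
pointwise, for $\PGL_3$ and $\PGU_3$. For $\PGL_2(Q)$ put $\cZ=\varnothing$. The
nonlinear irreducible characters of $\PGL_2(Q)$ have degree at least $Q-1$. The
character tables \cite{Ste51,Enn} show that every irreducible character $\psi$
of $N^*$ satisfies
\begin{equation}\label{eq:characters}
 \psi(1)\ll[N:B_N],\qquad
 \psi(x)\ll Q\ \ (x\in\cZ),\qquad
 \psi(x)\ll1\ \ (x\notin\cZ\cup\{1\}).
\end{equation}

\begin{lemma}[An upper bound for the genus]\label{lem:upper}
One has $g\ll|B_N|$.
\end{lemma}

\begin{proof}
Since $g<p^5$, only $\PSL_2(p)$, $\PSL_2(p^2)$ and $\PSL_2(p)^2$ need be
considered. On $G\cap N^*$, the character $\chi$ is at most the permutation
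character of $N^*$ on the cosets of $H\cap N^*$. The latter has degree $O(n)$
and $O(1)$ linear constituents. In the product case, its constituents trivial
on a given $T_i$ have total degree $O(n/p)$. Some constituent is therefore
nontrivial on every simple factor, and $n\gg[N:B_N]$. The character values for
$\PGL_2$ now give, for $1\ne x\in G\cap N^*$,
\[
 \fpr(x)\ll[N:B_N]^{-1}\ \ (x\notin\cZ),\qquad \fpr(x)\ll1/p\ \ (x\in\cZ).
\]
For $N=\PSL_2(p)$, the lemma follows from \eqref{eq:fpr}.

In the other two cases, $\Aut(N)$ is the projective similitude group of a
quadratic form on $\F_p^4$. Borel subgroups correspond to singular points, and
the involutions outside $N^*$ are the reflections. If $x\in G\setminus N^*$ is
not a reflection, then $x^2\notin\cZ\cup\{1\}$, so $\fpr(x)\ll p^{-2}$. Also
$\Lambda(\cZ\cap G)\ll g+p^3$ by \eqref{eq:RH}. Thus \eqref{eq:fpr} gives
$g\ll p^4$, as required, unless $G$ contains a reflection $x$ with
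$p^2\fpr(x)\to\infty$. Assume that it does. We derive a contradiction.

The double cover $C/(G\cap N^*)$ of the target has genus at most one, as
$\eps\to0$. Apply \eqref{eq:weil} to the indicator function of
$\Gamma\cap N^*$. It yields $b\in\Gamma\cap N^*$ fixing an unramified point of
$C$, so that $\chi(b)=1$. The unique fixed sheet is fixed by $C_N(b)$, and we
may assume $C_N(b)\le H$.

The projection $H_i$ of $H\cap N$ to $T_i$ normalizes the nontrivial proper
subgroup $H\cap T_i$, so it is proper. It contains a maximal torus or a Sylow
$p$-subgroup. By Dickson's list it lies in a torus normalizer or a Borel
subgroup. In the product case $H_1$ and $H_2$ are conjugate under $H$.

If $p\nmid|H_i|$, then $H$ contains $O(p)$ reflections. Indeed, in the product
case there are at most $|H_1|$. In $\PSL_2(p^2)$, a reflection in $H$ acts on
the torus by $t\mapsto t^{\pm p}$, and so inverts $O(p)$ of its elements. Since
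$|x^G|\gg p^3$, this contradicts $p^2\fpr(x)\to\infty$. Hence each $H_i$ lies
in a unique Borel subgroup. By primitivity, $\Xi$ is the set of singular
points.

Let $A_0$ fix the singular point $\langle z\rangle$. Represent $a\in A_0$ by a
similitude with multiplier $\mu$ and with $az=cz$, and put
$\omega(a)=c^2/\mu$. This defines a homomorphism $A_0\to\F_p^\times$ which is
nontrivial on $H$ and trivial on reflections. If $\omega(a)\ne1$, an
eigenvector for the eigenvalue $\mu/c$ is a second singular fixed point.

Choose a character $\theta$ of $\F_p^\times$ nontrivial on $\omega(H)$, and put
$\psi=\Ind_{A_0}^A(\theta\circ\omega)$. Then $\E\psi=0$ and $|\psi|\le\chi$.
Moreover $\psi=\chi$ at the identity, at reflections, and wherever $\chi=1$. By
\eqref{eq:mult},
\[
 \langle M,\psi\rangle_G=\langle M,\psi-\chi\rangle_G
 \ll1+\frac{\Lambda(G)+p\Lambda(\cZ\cap G)}{|G|}\ll1.
\]
So \eqref{eq:weil} gives $\E(\nu\psi)=O(\sqrt q)$. But \eqref{eq:local} shows
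that each unramified rational point contributes $1$ to $\E(\nu\psi)$, and each
branch point at most $1$ in absolute value. This is the desired contradiction.
\end{proof}

\begin{proposition}[Bounded multiplicities]\label{prop:mult}
One has $m_\rho\ll1$ for every irreducible character $\rho$ of $G$.
\end{proposition}

\begin{proof}
There is an irreducible character $\psi$ of $N^*$ with
$m_\rho\le\langle M,\psi\rangle_N$. By \eqref{eq:mult}, \eqref{eq:characters}
and Lemma~\ref{lem:upper}, it suffices to show that
$\Lambda(\cZ\cap N)\ll|N|/Q$. In the product case this is \eqref{eq:RH} for the
$T_i$. For $\PSL_3(Q)$ and $\PSU_3(Q)$, let $L$ be the stabilizer of a point of
the plane, nonisotropic in the unitary case. Then $\Lambda(L)$ is $O(Q^6)$ and
$O(Q^5)$, respectively. An element of $\cZ\cap N$ lies in a proportion
$\gg Q^{-1}$, respectively $\gg Q^{-2}$, of the conjugates of $L$. Averaging
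gives $\Lambda(\cZ\cap N)\ll Q^7$ in both cases.
\end{proof}

\subsection{Semisimple derangements}

Call $a\in\Gamma$ \emph{semisimple} if its order is prime to $p$, and
\emph{regular} if $C_{\mathbf N}(a)^\circ$ is a torus. Regular elements are
semisimple. The nonregular elements lie in a proper subvariety of bounded
degree, and so form a proportion $O(1/p)$ of $\Gamma$.

For semisimple $s\in\Gamma$, the group $C_{\mathbf N}(s)^\circ$ is reductive.
Let $\mathbf S$ be one of its maximal tori defined over $\F_p$, and put
$\cT=\mathbf S\cap N$. We need two standard facts.
\begin{enumerate}
\item[(T1)] The elements $t\in\cT$ with $ts$ nonregular form $O(1)$ cosets of
subgroups $\cT_i$, with $\cT/\cT_i$ cyclic of order $\gg p$.
\item[(T2)] A regular element of $\cT s$ has centralizer of order $O(|\cT|)$ in
$G$, and is $G$-conjugate to $O(1)$ elements of $\cT s$.
\end{enumerate}
To see these, note that $\mathbf S$ is the connected fixed group of $s$ on the
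maximal torus $C_{\mathbf N}(\mathbf S)$ \cite{Ste68}. Hence there are only
boundedly many possibilities for its weights $\alpha$ on the Lie algebra of
$\mathbf N$, and these weights generate its character group. The eigenvalues of
$ts$ on the Lie algebra have the form $\alpha(t)c$, with $c$ independent of
$t$. The element $ts$ is regular exactly when $\alpha(t)c\ne1$ for every
nontrivial $\alpha$. This gives (T1). The eigenvalues determine $t$ up to
$O(1)$ choices, and the centralizer of a regular $ts$ normalizes
$C_{\mathbf N}(\mathbf S)$. This gives (T2).

\begin{proposition}[No semisimple derangements]\label{prop:derangement}
Every semisimple element of $\Gamma$ fixes a sheet.
\end{proposition}

\begin{proof}
Let $s\in\Gamma$ be a semisimple derangement. No element of $\cT s$ has exactly
one fixed sheet, since $s$ commutes with it and would fix that sheet. Choose
faithful characters $\theta_i$ of the groups $\cT/\cT_i$, let $\zeta_i$ be
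their values on the cosets in (T1), and put
\[
 h(ts)=\prod_i|\theta_i(t)-\zeta_i|^2\qquad(t\in\cT).
\]
This function is nonnegative, bounded, and nonzero precisely at the regular
elements. Its average over $\cT s$ is a nonzero algebraic integer. After
replacing $h$ by a Galois conjugate, we may assume that this average is at
least $1$. Extend $h$ by zero to $\Gamma$, and put
\[
 w(a)=\frac1{|\cT|}\sum_{x\in G}h(x^{-1}ax).
\]
Then $\E w\ge1$. By (T2), $w$ and all its Galois conjugates are bounded.

The coefficient $c_\rho(w)=\E_{t\in\cT}h(ts)\overline{\tilde\rho(ts)}$ is an
algebraic integer, because $s$ commutes with $\cT$. Parseval's identity gives
$\sum_\rho|c_\rho(w)^\sigma|^2\ll1$ for every Galois automorphism $\sigma$. For
a nonzero algebraic integer $c$, the average of $|c^\sigma|^2$ is at least $1$.
Hence only $O(1)$ coefficients are nonzero, and $\sum_\rho|c_\rho(w)|\ll1$.

Now \eqref{eq:weil} and Proposition~\ref{prop:mult} give $\E(\nu w)\gg q$. On
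the other hand $w$ vanishes wherever $\chi=1$. By \eqref{eq:local}, only branch
points contribute to $\E(\nu w)$, which is therefore bounded. This is a
contradiction.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We continue with the sequence of Section~\ref{sec:setup}. By
Proposition~\ref{prop:derangement}, all derangements in $\Gamma$ are
nonregular. Since $\E v=0$ and $v\ge-1$,
\begin{equation}\label{eq:small}
 \E|v|\ll1/p.
\end{equation}
Put $S=\{a\in\Gamma:\chi(a)\ne1\}$, which is nonempty.

\medskip
\noindent\emph{Step 1: $\Gamma\cap N^*$ is empty.}
Otherwise $\Gamma$ contains a coset of $N$ in $N^*$, and every maximal torus of
$N^*$ meets this coset. By (T1), (T2) and \eqref{eq:small}, the intersection
contains an element with exactly one fixed sheet. Thus every maximal torus of
$T_1$ fixes a sheet. The $T_1$-orbits are nontrivial and mutually isomorphic,
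so some proper subgroup of $T_1$ contains a conjugate of every maximal torus.
The lists in \cite[Chapter~8]{BHR} contain no such subgroup.

Let $s\in\Gamma$ be semisimple, and let $\F_R$ be the fixed field of the
automorphism of $\F_Q$ that it induces. Restrict scalars only to $\F_R$. Since
$s\notin N^*$, it permutes the geometric simple factors transitively. In type
$A_2$, its first power preserving a factor acts there as an outer automorphism.
Hence its connected centralizer is a reductive group of rank one over $\F_R$.
Each coset $\cT s$ therefore has only $O(1)$ nonregular elements. If $s$ itself
is nonregular, then $C_G(s)$ has a normal subgroup $K$ of bounded index
isomorphic to $\SL_2(R)$ or $\PSL_2(R)$.

\medskip
\noindent\emph{Step 2: regular elements fix exactly one sheet.}
Suppose that $s$ is regular and $\chi(s)\ge2$. Let $j$ be the length of a
longest $\cT$-orbit on the fixed sheets of $s$, and let $\cT'$ be its point
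stabilizer. Then $v\ge j/2$ on $\cT's$. This coset contains at least
$\max(1,|\cT'|-O(1))\gg|\cT|/j$ regular elements. By (T2), $\E|v|\gg1$,
contrary to \eqref{eq:small}.

Since $\E\chi=1$, the sum of $\chi$ over the nonregular elements now equals
their number. Consequently
\begin{equation}\label{eq:nonregular}
 \chi(a)\ll|C_G(a)|/p\qquad\text{for every nonregular }a\in\Gamma.
\end{equation}

\medskip
\noindent\emph{Step 3: the set $S$.}
Let $s\in\Gamma$ be semisimple and nonregular. Let $\Phi$ be its set of fixed
sheets, and let $\beta\in\Phi$. We claim that the stabilizer $K_\beta$ contains
an element $c$ with $cs$ regular. If not, its semisimple elements have bounded
order. By Dickson's list it has a normal $p$-subgroup $E$ of bounded index. If
$E=1$, then $\chi(s)\gg|C_G(s)|$. If $E\ne1$, the $R^2-1$ nontrivial unipotent
elements of $K$ have altogether $[K:K_\beta](|E|-1)\gg R^3$ fixed points on
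$K\beta$. One of them, $u$, then satisfies $\chi(us)\gg R\gg|C_G(us)|$. Both
alternatives contradict \eqref{eq:nonregular}.

Every maximal torus of $K$ contains an element $c$ with $cs$ regular. The
unique fixed sheet of $cs$ lies in $\Phi$, and it is the only point of $\Phi$
fixed by that torus. So it is fixed by the normalizer of the torus, which is a
maximal subgroup of $K$. By the claim, every point of $\Phi$ arises in this
way. Hence either $|\Phi|=1$, or $\Phi$ is the $K$-set of the $R^2$ maximal
tori of $K$. No nontrivial unipotent element of $K$ normalizes a maximal torus.

Write $a\in\Gamma$ as $a=su$, with commuting semisimple and unipotent parts. We
have shown that $a\in S$ if and only if $s\in S$. In that case $\chi(s)=R^2$,
and $\chi(a)=0$ if $u\ne1$.

\medskip
\noindent\emph{Step 4: elements of $S$ have no fixed points on $C$.}
Let $E$ be a $p$-subgroup of $G$ normalized by a semisimple $s\in\Gamma$. The
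semisimple parts of the elements of $Es$ form the $E$-class of $s$. Step~3
therefore gives
\begin{equation}\label{eq:average}
 \E_{x\in E}\,v(xs)=\E_{u\in C_E(s)}\,v(us)=
 \begin{cases}
 0,&s\notin S,\\
 R^2/|C_E(s)|-1>0,&s\in S,
 \end{cases}
\end{equation}
where we used $|C_E(s)|\le R$.

Suppose that $a\in S$ fixes $P\in C$, and put $I=G_P$. If $Ia$ contains no
semisimple element, then $v\le0$ on $Ia$ and $v(a)=-1$. Otherwise $I_1$ is a
normal Sylow $p$-subgroup of $\langle I,a\rangle$, and every coset of $I_1$ in
$Ia$ contains a semisimple element. By \eqref{eq:average}, the sum of $v$ is
nonnegative on each of these cosets and positive on $I_1a$. Both alternatives
contradict \eqref{eq:local}. Thus $\nu=0$ on $S$.

\medskip
\noindent\emph{Step 5: some element of $S$ has a fixed point on $C$.}
Choose a semisimple $s\in S$. It centralizes an element of order $p$, so by the
Borel--Tits theorem it normalizes a proper parabolic subgroup of $N$. This is a
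Borel subgroup, because $s$ permutes the relative simple roots transitively.
Let $U$ be its unipotent radical, and put $B=\mathrm N_G(U)$. For $b\in Bs$ put
$\bar v(b)=\E_{u\in U}v(ub)$. Extend $\bar v$ by zero to $\Gamma$, and define
\[
 w(a)=\frac1{|B|}\sum_{x\in G}\bar v(x^{-1}ax).
\]
By \eqref{eq:average}, $w$ is nonnegative, nonzero, and supported on $S$.
Moreover,
\[
 c_\rho(w)=\E_{b\in Bs}\,\bar v(b)\,
 \overline{\operatorname{tr}(b\mid\tilde\rho^{\,U})}.
\]
The Bruhat decomposition gives $\dim\rho^U\ll1$, so $|c_\rho(w)|\ll\E w$.

We show that $m_\rho c_\rho(w)\ne0$ for only $O(1)$ characters $\rho$. On $Bs$,
the function $\bar v+1$ is the character of $\mathbb C[\Xi]^U$. So if
$c_\rho(w)\ne0$, then $\rho^U$ and $\mathbb C[\Xi]^U$ share an $s$-stable
irreducible $B$-constituent $\vartheta$. If $\Ind_B^G\vartheta$ is irreducible,
it equals $\rho$ and occurs in $\chi$, and hence $m_\rho=0$. Each
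$\Ind_B^G\vartheta$ has $O(1)$ constituents. It thus suffices to show that only
$O(1)$ of the $s$-stable $\vartheta$ induce reducibly.

Let $\theta$ be a linear character of $(B\cap N)/U$ below $\vartheta$. It is
fixed by some $b\in Bs$. The group $\langle B,s\rangle$ acts on $(B\cap N)/U$
through $\Aut(N)/N^*$, which is cyclic of prime-power order. By Step~1 the
image of $b$ lies outside the image of $G$, so it generates the image of $A$.
Thus $\theta$ is fixed by $\langle B,s\rangle$.

For $\PSL_2$ the Weyl group inverts $\theta$. For $\PSU_3$ we have
$\theta^Q=\theta$, and the Weyl group sends $\theta$ to
$\theta^{-Q}=\theta^{-1}$. For $\PSL_2(p)^2$ and $\PSL_3(p)$, the character has
the form $(\theta_1,\theta_1)$ and $(\theta_1,1,\theta_1^{-1})$, respectively.
In every case $\theta$ has trivial stabilizer in the Weyl group unless
$\theta^6=1$. By Mackey's criterion, $\Ind_B^G\vartheta$ is irreducible with
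$O(1)$ exceptions.

Now \eqref{eq:weil} and Proposition~\ref{prop:mult} give
$\E(\nu w)\ge(q+1-O(\sqrt q))\E w>0$. This contradicts Step~4. Hence the
sequence of Section~\ref{sec:setup} does not exist, and the theorem follows.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:main} is optimal among bounds that depend only on the
characteristic. Theorem~\ref{thm:sharp} might suggest that $g_0(p)$ can be
replaced by $g_0(q)$. This is false.

\begin{proposition}[Smaller genus over quadratic extensions]
Let $q=Q^2$ with $Q\equiv2\pmod3$, and let $\zeta\in\F_q$ have order $3$. Then
$f=X^{Q^2+Q+1}+(1-\zeta)X$ is accidental over $\F_q$, and $g_f\ll q^{7/2}$.
\end{proposition}

\begin{proof}
On $\F_q$ the polynomial agrees with the known permutation binomial
$X^{Q+2}+(1-\zeta)X$; see \cite{Zie}. Explicitly, if $x^{Q+1}=u$, then
$f(x)=x(u+1-\zeta)$ has norm $(u+1)^3-1$. This determines $u$, and then $x$.

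The substitution $X=Z^{Q-1}$ turns $f(X)=t$ into
$Z^{Q^3}+(1-\zeta)Z^Q=tZ$, so $G\le\PGL_3(Q)$. The inertia group at infinity is
a Singer subgroup, whose normalizer has order prime to $p$. Since $f$ is wildly
ramified above $0$, the group $G$ does not lie in this normalizer. By
\cite{Kan}, $G=\PGL_3(Q)$. Thus $G$ is $2$-transitive and $f$ is not
exceptional. Nonidentity elements fix at most $Q+2$ points of the plane, so
\eqref{eq:fpr} gives $g_f\ll Q^7$.
\end{proof}

We leave two questions open: whether Theorem~\ref{thm:main} holds for all
primes $p$, and what the least genus of an accidental function is over a
prescribed field that is not prime.

\begin{thebibliography}{99}

\bibitem{BHR}
J.~N. Bray, D.~F. Holt and C.~M. Roney-Dougal,
\emph{The maximal subgroups of the low-dimensional finite classical groups},
London Math. Soc. Lecture Note Ser. 407, Cambridge Univ. Press, 2013.

\bibitem{Enn}
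V.~Ennola, \emph{On the characters of the finite unitary groups},
Ann. Acad. Sci. Fenn. Ser. A I, no. 323 (1963).

\bibitem{Fan0}
X.~Fan, \emph{Rational functions over finite fields with Galois closure of
genus zero}, arXiv:2609.08857.

\bibitem{Fan1}
X.~Fan, \emph{Indecomposable rational functions over finite fields with Galois
closure of genus one: reconstruction and exceptionality}, arXiv:2608.24744.

\bibitem{Gur}
R.~M. Guralnick, \emph{Monodromy groups of coverings of curves}, in: Galois
groups and fundamental groups, MSRI Publ. 41, Cambridge Univ. Press, 2003,
1--46.

\bibitem{GM}
R.~M. Guralnick and P.~M\"uller, \emph{Exceptional polynomials of affine type},
J. Algebra 194 (1997), 429--454.

\bibitem{GMS}
R.~M. Guralnick, P.~M\"uller and J.~Saxl, \emph{The rational function analogue
of a question of Schur and exceptionality of permutation representations},
Mem. Amer. Math. Soc. 162 (2003), no. 773.

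\bibitem{GTZ}
R.~M. Guralnick, T.~J. Tucker and M.~E. Zieve, \emph{Exceptional covers and
bijections on rational points}, Int. Math. Res. Not. (2007),
arXiv:math/0511276.

\bibitem{Kan}
W.~M. Kantor, \emph{Linear groups containing a Singer cycle},
J. Algebra 62 (1980), 232--234.

\bibitem{LS}
M.~W. Liebeck and J.~Saxl, \emph{Minimal degrees of primitive permutation
groups, with an application to monodromy groups of covers of Riemann surfaces},
Proc. London Math. Soc. 63 (1991), 266--314.

\bibitem{LSh}
M.~W. Liebeck and A.~Shalev, \emph{Diameters of finite simple groups: sharp
bounds and applications}, Ann. of Math. 154 (2001), 383--406.

\bibitem{MT}
G.~Malle and D.~Testerman, \emph{Linear algebraic groups and finite groups of
Lie type}, Cambridge Univ. Press, 2011.

\bibitem{Nak}
S.~Nakajima, \emph{On abelian automorphism groups of algebraic curves},
J. London Math. Soc. 36 (1987), 23--32.

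\bibitem{Ste51}
R.~Steinberg, \emph{The representations of $\GL(3,q)$, $\GL(4,q)$,
$\PGL(3,q)$, and $\PGL(4,q)$}, Canad. J. Math. 3 (1951), 225--235.

\bibitem{Ste68}
R.~Steinberg, \emph{Endomorphisms of linear algebraic groups},
Mem. Amer. Math. Soc. 80 (1968).

\bibitem{Sti}
H.~Stichtenoth, \emph{\"Uber die Automorphismengruppe eines algebraischen
Funktionenk\"orpers von Primzahlcharakteristik I},
Arch. Math. 24 (1973), 527--544.

\bibitem{Zie}
M.~E. Zieve, \emph{Permutation polynomials induced from permutations of
subfields, and some complete sets of mutually orthogonal latin squares},
arXiv:1312.1325.

\end{thebibliography}

\end{document}
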